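\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\X}{\mathfrak{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\DP}{\mathcal{DP}}
\newcommand{\XGP}{\mathfrak{X}\text{-}\mathcal{GP}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Add}{\operatorname{Add}}

\begin{document}

\title{Deconstructing Gorenstein projective modules without compact cardinals}
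\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox proved that under Vop\v{e}nka's Principle the class $\XGP$ of $\X$-Gorenstein projective modules is always deconstructible. For the Gorenstein projectives $\GP$ a proper class of strongly compact cardinals was known to suffice, and for the Ding projectives $\DP$ a proper class of supercompacts. We show that no such cardinal has to exist: relative to large cardinals, it is consistent that $\GP$ and $\DP$ are deconstructible over every ring while there is not even a weakly compact cardinal. We also prove that a $\mu$-strongly compact cardinal makes $\XGP$ deconstructible whenever $\X$ is closed under $\mu$-complete ultrapowers. Finally, the statement that $\GP$ and $\DP$ are special precovering over every ring is consistent relative to a single cardinal $\kappa$ that is $(\kappa+2)$-strong.
\end{abstract}

\maketitle

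\section{Introduction}

Homological algebra relative to a class of modules needs that class to be precovering, and the usual way to obtain precovers is to prove deconstructibility. For a class $\X$ of modules over a ring $R$, let $\K(\X)$ be the class of exact complexes $P$ of projective modules such that $\Hom_R(P,X)$ is exact for all $X\in\X$. The cycles of these complexes form the class $\XGP$. Taking $\X$ to be the projective modules gives the \textbf{Gorenstein projectives} $\GP$, and taking the flat modules gives the \textbf{Ding projectives} $\DP$.

Cox \cite[Theorem 1.4]{Cox} derived from Vop\v{e}nka's Principle (VP) a principle of ``maximum deconstructibility'', and from it the deconstructibility of every $\XGP$. He noted that for $\DP$ a supercompact cardinal above $|R|$ is enough. For $\GP$, a theorem of \v{S}aroch, which appears in Cort\'es-Izurdiaga--\v{S}aroch \cite{CS}, needs only a strongly compact cardinal above $|R|$. Its proof shows that the projective modules are $\lambda$-pure-injective for some $\lambda$, and \cite{Cox} leaves open whether this approach can handle $\DP$. Maximum deconstructibility later turned out to be equivalent to VP \cite{CoxVP}. In ZFC, the subclass $\mathcal{PGF}\subseteq\GP$ is deconstructible \cite{SS}. It equals $\GP$ over Noetherian PI rings \cite{ZD}, but not over all rings \cite{Zhang,ZD}.

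We improve the Gorenstein part of Cox's theorem in three ways. The first removes VP for most test classes $\X$ that occur in practice. Recall that $\kappa\geq\mu$ is \textbf{$\mu$-strongly compact} if every $\kappa$-complete filter extends to a $\mu$-complete ultrafilter. This property passes from $\kappa$ to all larger cardinals.\footnote{As in \cite{Cox}, assertions about all classes are schemes. Classes of modules are taken to be closed under isomorphism.}

\begin{theorem}\label{thm:ultra}
Suppose $\kappa$ is regular, uncountable and $\mu$-strongly compact, and $|R|<\kappa$. If $\X$ is closed under ultrapowers by $\mu$-complete ultrafilters, then $\K(\X)$ and $\XGP$ are $<(2^\kappa)^+$-deconstructible.

Consequently, if there is a $\mu$-strongly compact cardinal for every $\mu$, then over every ring:
\begin{enumerate}[label=(\Alph*)]
\item $\XGP$ is deconstructible whenever $\X$ is $\Sigma_1$-definable with parameters. In particular, $\DP$ is deconstructible.
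\item For arbitrary $\X$, the class $\K(\X)$ is deconstructible if and only if $\K(\X)=\K(\X')$ for some $\X'$ that is closed under $\mu$-complete ultrapowers for some $\mu$.
\end{enumerate}
\end{theorem}

The $\Sigma_1$-definable classes include the flat modules, the isomorphism closure of any set of modules, and the class $\Add(X)$ of summands of direct sums of copies of a module $X$.

One might expect the hypothesis of (A) to be necessary, already for $\GP$ and $\DP$. Our main theorem shows that it is not.

\begin{theorem}\label{thm:main}
If ZFC is consistent with an inaccessible limit of supercompact cardinals, then ZFC is consistent with the conjunction of the following:
\begin{enumerate}[label=(\Alph*)]
\item There is no weakly compact cardinal.
\item Over every ring, $\GP$, $\DP$, and all classes $\Add(X)$-$\GP$ are deconstructible.
\end{enumerate}
\end{theorem}

The criterion of \cite{CS} fails in such a model, even over $\mathbb{Z}$. Indeed, for regular uncountable $\lambda$ the diagonal embedding of $\mathbb{Z}$ into $\mathbb{Z}^\lambda$ modulo the functions of bounded support is $\lambda$-pure, and by \L o\'s's theorem it cannot split when there are no measurable cardinals.

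Theorem \ref{thm:main} does not lower the consistency strength of deconstructibility. For the existence of precovers we do lower it. Call $\kappa$ \textbf{capturing} if every subset of $V_{\kappa+1}$ belongs to the ultrapower of $V$ by some normal measure on $\kappa$. When $2^\kappa=\kappa^+$, this is the property studied by Witzany \cite{Wit} and Habi\v{c}--Honz\'ik \cite{HH}, which is equiconsistent with $o(\kappa)=\kappa^{++}$.

\begin{theorem}\label{thm:precover}
Suppose there is a proper class of capturing cardinals. Then over every ring, $\XGP$ is precovering whenever $\X$ is $\Sigma_1$-definable with parameters, and it is special precovering if $\X$ also contains the projectives. In particular, $\GP$ and $\DP$ are special precovering. The hypothesis holds in $V_\kappa$ whenever $\kappa$ is $(\kappa+2)$-strong.
\end{theorem}

Section \ref{sec:prelim} collects the algebraic tools, and Section \ref{sec:ultra} proves Theorem \ref{thm:ultra}. Section \ref{sec:asymp} derives deconstructibility from a form of compactness in which limits take their values in $Y^\omega/Y^{(\omega)}$ instead of $Y$. Section \ref{sec:forcing} forces this property at unboundedly many cardinals while destroying all weak compactness, which proves Theorem \ref{thm:main}. Theorem \ref{thm:precover} is proved in Section \ref{sec:precover} and the appendix. Section \ref{sec:questions} records what remains open.

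\section{Preliminaries}\label{sec:prelim}

Modules are left modules over a unital ring $R$, whose underlying set we take to be a cardinal. Differentials raise degree. A class of modules or complexes is \textbf{$<\lambda$-deconstructible} if each member is filtered by $<\lambda$-presented members. We write $\wp^*_\lambda(H_\theta)$ for the set of $\N\subseteq H_\theta$ with $|\N|<\lambda$ and $\N\cap\lambda\in\lambda$. If $P$ is a complex and $R\cup\{R,P\}\subseteq\N\prec H_\theta$, then $P_\N$ is the subcomplex with terms $P^n\cap\N$.

\begin{fact}[{Cox \cite[Lemmas 3.3 and 3.10, Corollary 5.4, Theorem 6.3]{Cox}}]\label{fact:cox}
\leavevmode
\begin{enumerate}
\item If $P$ is an exact complex of projectives, then so is $P_\N$, and each $P^n_\N$ is a summand of $P^n$.
\item Let $\lambda>|R|$ be regular and uncountable. Suppose that for every regular $\theta\geq\lambda$ and every $P\in\K(\X)\cap H_\theta$, stationarily many $\N\in\wp^*_\lambda(H_\theta)$ satisfy $P_\N\in\K(\X)$. Then $\K(\X)$ and $\XGP$ are $<\lambda$-deconstructible.
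\end{enumerate}
\end{fact}

A complex is \textbf{pure acyclic} if it is exact and its cycles are pure submodules. Equivalently, $\Hom_R(F,-)$ takes it to an exact complex for every finitely presented $F$. The next result is due to Neeman \cite{NeeFlat} when the target consists of flat modules.

\begin{fact}[Emmanouil \cite{Emm}]\label{fact:pure}
Every chain map from a complex of projective modules to a pure acyclic complex is null-homotopic.
\end{fact}

Let $P$ be a complex of projectives. A \textbf{cocycle} on $P$ is a homomorphism $f:P^n\to Y$ with $fd=0$. It is a \textbf{coboundary} if $f=gd$ for some $g:P^{n+1}\to Y$. Let $P^\perp$ be the class of modules $Y$ for which $\Hom_R(P,Y)$ is exact. This class is closed under products and summands, and if it contains two terms of a short exact sequence, it contains the third.

A \textbf{successor} of the cocycle $f:P^n\to Y$ is a map of the form $\pi g$, where
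\[
0\to Y\xrightarrow{\ \iota\ }E\xrightarrow{\ \pi\ }Y'\to0
\]
is pure exact and $g:P^{n+1}\to E$ satisfies $gd=\iota f$. A successor is again a cocycle.

\begin{lemma}\label{lem:succ}
If $f_0,f_1,\dots$ are cocycles on a complex $P$ of projectives and each $f_{k+1}$ is a successor of $f_k$, then $f_0$ is a coboundary.
\end{lemma}

\begin{proof}
Say $f_k:P^{n+k}\to Y_k$, with witnesses $0\to Y_k\to E_k\to Y_{k+1}\to0$ and $g_k$. Splice these sequences into a pure acyclic complex $0\to Y_0\to E_0\to E_1\to\cdots$ with $Y_0$ in degree $n$. The maps $f_0,g_0,g_1,\dots$ form a chain map from $P$ to this complex. It is null-homotopic by Fact \ref{fact:pure}. Since the target vanishes in degree $n-1$, we get $f_0=sd$ for some $s:P^{n+1}\to Y_0$.
\end{proof}

\begin{corollary}\label{cor:cores}
If $0\to Y\to E_0\to E_1\to\cdots$ is pure acyclic and every $E_k$ is in $P^\perp$, then $Y\in P^\perp$. In particular, $\K(\{\text{flats}\})=\K(\{\text{flat cotorsion modules}\})$.
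\end{corollary}

\begin{proof}
A cocycle with values in a cycle module of the given complex has a successor with values in the next cycle module. For the last assertion, every flat module embeds in a flat cotorsion module with flat cokernel \cite{BEE}.
\end{proof}

\begin{lemma}\label{lem:modules}
If $\K(\X)$ is precovering in the category of complexes, then $\XGP$ is precovering. If in addition $\X$ contains the projectives, then $\XGP$ is special precovering.
\end{lemma}

\begin{proof}
The members of $\XGP$ are the modules $C(P)=\operatorname{coker}(P^{-1}\to P^0)$ with $P\in\K(\X)$. View a module $M$ as a complex in degree $0$. Chain maps $P\to M$ correspond to homomorphisms $C(P)\to M$, so a $\K(\X)$-precover of $M$ induces an $\XGP$-precover.

Now let $\X$ contain the projectives, and write $[-,-]$ for homotopy classes. In the homotopy category, $\K(\X)$ determines a precovering triangulated subcategory that is closed under coproducts, hence thick. The inclusion of a thick precovering subcategory into a triangulated category with split idempotents has a right adjoint \cite[Proposition 1.4]{NeeAdj}. So there is a chain map $D\to M$, with $D\in\K(\X)$, such that $[P,D]\cong[P,M]$ for all $P\in\K(\X)$. After adding a contractible complex of projectives to $D$, we may assume that $C(D)\to M$ is onto.

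The kernel of $D\to C(D)$ is the direct sum of the complexes
\[
\cdots\to D^{-2}\to D^{-1}\to d(D^{-1})\to0
\qquad\text{and}\qquad
0\to D^1\to D^2\to\cdots.
\]
Every chain map from $P\in\K(\X)$ to either of them is null-homotopic. For the first, which is exact, build the homotopy by descending induction, using projectivity of the $P^n$. For the second, use ascending induction and $D^n\in P^\perp$. Hence $[P,C(D)]\cong[P,M]$ for all $P\in\K(\X)$. Since $\K(\X)$ is closed under shifts, $Y=\ker(C(D)\to M)$ lies in every such $P^\perp$. Thus $\Ext^1_R(C(P),Y)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:ultra} (classes closed under ultrapowers)}\label{sec:ultra}

As in \cite{CS}, we use an ultrafilter to extend homomorphisms along a $\kappa$-pure embedding. The extension takes values in an ultrapower of the original target. Lemma \ref{lem:succ} makes a retraction onto that target unnecessary.

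Put $\lambda=(2^\kappa)^+$, let $\theta\geq\lambda$ be regular, and fix $P\in\K(\X)\cap H_\theta$. Taking unions of chains of length $\kappa^+$ shows that stationarily many $\N\in\wp^*_\lambda(H_\theta)$ are closed under $\kappa$-sequences and satisfy $R\cup\{R,P\}\subseteq\N\prec H_\theta$. Fix such an $\N$. By Fact \ref{fact:cox}, it suffices to show that $\X\subseteq(P_\N)^\perp$.

Let $I$ be the set of subsets of $\bigsqcup_nP^n$ of size $<\kappa$. For $s\in I$, consider all relations $x+y=z$, $rx=y$ and $dx=y$ that hold among elements of $s$, together with the equations $x=a$ naming the elements $a\in s\cap P_\N$. Regard these as a system of fewer than $\kappa$ equations, in unknowns of prescribed degrees indexed by ordinals below $\kappa$. The system belongs to $\N$ and is solvable in $P$, so it is solvable in $P_\N$. Thus there is a degree-preserving map $h_s:s\to P_\N$ that respects these relations and fixes $s\cap P_\N$.

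The sets $\{s\in I:x\in s\}$ generate a proper $\kappa$-complete filter. Extend it to a $\mu$-complete ultrafilter $U$, and let $J$ be the exact functor $Y\mapsto Y^I/U$. The diagonal $\eta:Y\to JY$ is a directed colimit of split monomorphisms, so it is pure. The formula $h(x)=[s\mapsto h_s(x)]_U$ defines a chain map $h:P\to J(P_\N)$ that agrees with $\eta$ on $P_\N$. Put
\[
\mathcal{Y}=\{Y: J^kY\in P^\perp\text{ for all }k\geq0\}.
\]
Then $\X\subseteq\mathcal{Y}$ by hypothesis. Since each $J^k$ is exact, $Y\in\mathcal{Y}$ implies $JY/\eta Y\in\mathcal{Y}$.

Let $f$ be a cocycle on $P_\N$ with values in $Y\in\mathcal{Y}$. Then $J(f)h$ is a cocycle on $P$ with values in $JY\in P^\perp$, so it is a coboundary. Its restriction $\eta f$ is therefore a coboundary on $P_\N$, and $f$ has a successor with values in $JY/\eta Y\in\mathcal{Y}$. This step can be repeated indefinitely, so $f$ is a coboundary by Lemma \ref{lem:succ}. This proves the first assertion.

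For (A), let $\X$ be $\Sigma_1$-definable from $p$, and choose an uncountable $\mu$ with $R,p\in H_\mu$. The embedding $j$ given by a $\mu$-complete ultrafilter $U$ on a set $I$ fixes $H_\mu$ pointwise, and $Y^I/U\cong j(Y)$. If $Y\in\X$, then $j(Y)\in\X$ by elementarity and upward absoluteness. So the first assertion applies.

For (B), it remains to prove necessity. Let $\K(\X)$ be $<\mu$-deconstructible, with $\mu>|R|$ regular and uncountable, and put $\X'=\bigcap_{P\in\K(\X)}P^\perp$. Then $\K(\X')=\K(\X)$. By Eklof's lemma, the intersection may be restricted to those $P$ of cardinality $<\mu$. For such $P$ and any $\mu$-complete $U$, we have $\Hom_R(P,Y^I/U)\cong\Hom_R(P,Y)^I/U$. Hence $\X'$ is closed under $\mu$-complete ultrapowers. \qed

\section{Asymptotically compact cardinals}\label{sec:asymp}

For a module $Y$, put $Y^*=Y^\omega/Y^{(\omega)}$. The diagonal $\eta:Y\to Y^*$ is pure, being the colimit of the split monomorphisms $Y\to Y^{\omega\setminus n}$. A poset is $\delta$-directed if every subset of size $<\delta$ has an upper bound. A \textbf{cone} is a set of the form $\{i:i\geq i_0\}$.

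\begin{definition}
An inaccessible cardinal $\delta$ is \textbf{asymptotically compact} if the following holds. For every ring $R$ and $R$-module $Y$, both of size $<\delta$, and every $\delta$-directed poset $I$, there is an $R$-linear map $L:Y^I\to Y^*$ such that $L(u)=\eta(y)$ whenever $u$ has the constant value $y$ on a cone.
\end{definition}

To use Lemma \ref{lem:succ} we need to iterate $Y\mapsto Y^*/\eta Y$ without leaving $P^\perp$. This is where a hypothesis on derived limits enters. For an abelian group $B$, let $\mathbf{A}[B]$ be the Marde\v{s}i\'c--Prasolov inverse system. It is indexed by $x\in\omega^\omega$ under the pointwise order, with $\mathbf{A}[B]_x=\bigoplus_{i<\omega}B^{x(i)}$ and the projections as bonding maps. Its limit is $(B^\omega)^{(\omega)}$. Consider the statement
\begin{equation}\label{eq:A}
\lim{}^n\mathbf{A}[B]=0\quad\text{for all $n>0$ and all abelian groups $B$.}\tag{$\dagger$}
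\end{equation}
The following is Bannister's additivity theorem \cite[Theorem 1.2]{Ban}, applied to countably many copies of the surjective tower $(B^k)_{k<\omega}$. The case $B=\mathbb{Z}$ is due to Bergfalk, Hru\v{s}\'ak and Lambie-Hanson \cite{BHL}.

\begin{fact}\label{fact:ban}
Adding $\beth_\omega$ Cohen reals forces \eqref{eq:A}.
\end{fact}

\begin{lemma}\label{lem:closure}
Assume \eqref{eq:A}, and let $P$ be a complex of projectives. The subclass $\mathcal{Y}(P)=\{Y:Y^{(\omega)}\in P^\perp\}$ of $P^\perp$ is closed under $Y\mapsto Y^*$ and $Y\mapsto Y^*/\eta Y$.
\end{lemma}

\begin{proof}
Let $Y\in\mathcal{Y}(P)$, and consider the augmented Roos complex computing the derived limits of $\mathbf{A}[Y]$:
\[
0\to(Y^\omega)^{(\omega)}\to\prod_{x_0}\mathbf{A}[Y]_{x_0}\to\prod_{x_0\leq x_1}\mathbf{A}[Y]_{x_0}\to\cdots.
\]
For finitely presented $F$, the functor $\Hom_R(F,-)$ commutes with sums and products. It therefore turns this complex into the corresponding complex for $B=\Hom_R(F,Y)$, which is exact by \eqref{eq:A}. So the complex is pure acyclic. Each $\mathbf{A}[Y]_x$ is a summand of $Y^{(\omega)}$, and Corollary \ref{cor:cores} gives $Y^\omega\in\mathcal{Y}(P)$. Clearly $Y^{(\omega)}\in\mathcal{Y}(P)$ as well, and $\mathcal{Y}(P)$ is closed under cokernels of monomorphisms.
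\end{proof}

\begin{theorem}\label{thm:asymp}
Assume \eqref{eq:A}, and let $\delta>|R|$ be asymptotically compact. Let $\X$ be either the class of flat modules or $\Add(X)$ with $|X|<\delta$. Then $\K(\X)$ and $\XGP$ are $<\delta$-deconstructible.
\end{theorem}

\begin{proof}
Fix a regular $\theta\geq\delta$, a complex $P\in\K(\X)\cap H_\theta$, and a club $C\subseteq\wp^*_\delta(H_\theta)$. We may assume that $R\cup\{R,P\}\subseteq\N\prec H_\theta$ for all $\N\in C$. By Fact \ref{fact:cox}, it suffices to find $\N\in C$ with $P_\N\in\K(\X)$. Note that $(C,\subseteq)$ is $\delta$-directed. Below, $\N$ and its variants range over $C$.

Call a cocycle $f:P^n_\N\to Y$ \textbf{persistent} if $Y\in\mathcal{Y}(P)$, $|Y|<\delta$, and $f$ extends to a $Y$-valued cocycle on $P_{\N'}$ for every $\N'\supseteq\N$.

\begin{claim}\label{clm:persist}
Every persistent cocycle is a coboundary.
\end{claim}

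\begin{proof}
By Lemma \ref{lem:succ}, it is enough to find a persistent successor of a given persistent $f:P^n_\N\to Y$.

Fix $\N'\supseteq\N$. Then $f$ has a persistent extension $f'$ to $P_{\N'}$. Otherwise each of the fewer than $\delta$ cocycles on $P_{\N'}$ extending $f$ would fail to extend to some larger model, and $f$ would not extend to an upper bound of these models.

For each $\N''\supseteq\N'$, choose a cocycle $f_{\N''}$ on $P_{\N''}$ extending $f'$. For $x\in P^n$, define $u_x\in Y^C$ by $u_x(\N'')=f_{\N''}(x)$, with value $0$ where this is undefined. Let $L:Y^C\to Y^*$ be given by asymptotic compactness, and put $F(x)=L(u_x)$. Each of the functions
\[
u_{x+y}-u_x-u_y,\qquad u_{rx}-ru_x,\qquad u_{dz}\quad(z\in P^{n-1})
\]
vanishes on a cone. So $F$ is a cocycle on $P$, and it extends $\eta f'$. By Lemma \ref{lem:closure} it is a coboundary. Restricting, we obtain $g_{\N'}:P^{n+1}_{\N'}\to Y^*$ with $g_{\N'}d=\eta f'$. If $\pi:Y^*\to Y^*/\eta Y$ is the quotient map, then $\pi g_{\N'}$ is a cocycle on $P_{\N'}$.

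Now let $\N'$ vary. There are fewer than $\delta$ maps $P^{n+1}_\N\to Y^*$, so one such map $g$ is the restriction of $g_{\N'}$ for cofinally many $\N'$. Then $\pi g$ is a successor of $f$ that extends to a cocycle on every $P_{\N'}$ with $\N'\supseteq\N$. Its target has size $<\delta$ and lies in $\mathcal{Y}(P)$ by Lemma \ref{lem:closure}. So $\pi g$ is persistent.
\end{proof}

Let $\mathcal{Z}$ be the class of flat cotorsion modules if $\X$ is the class of flats, and the class of direct sums of copies of $X$ otherwise. Then $\K(\mathcal{Z})=\K(\X)$, using Corollary \ref{cor:cores} in the first case. All summands of members of $\mathcal{Z}$ lie in $\mathcal{Y}(P)$.

\begin{claim}\label{clm:summand}
Let $\nu\geq|R|$ be infinite, with $\nu\geq|X|$ in the second case. Every subset of size $\leq\nu$ of a module $Z\in\mathcal{Z}$ is contained in a summand of size $\leq2^\nu$.
\end{claim}

\begin{proof}
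This is clear for direct sums of copies of $X$. Let $Z$ be flat cotorsion. For large regular $\chi$, take $\mathcal{M}\prec H_\chi$ of size $2^\nu$ that is closed under $\nu$-sequences and includes $R\cup\{R,Z\}$ and the given subset. Then $Z_0=Z\cap\mathcal{M}$ is pure in $Z$, so $Z/Z_0$ is flat. If $R^{(\nu)}/K$ is flat, then every homomorphism $K\to Z_0$ belongs to $\mathcal{M}$, and by elementarity it extends to $R^{(\nu)}\to Z_0$. Flat modules are filtered by flat modules of size $\leq\nu$ \cite{BEE}, so $Z_0$ is cotorsion. Hence $Z_0$ is a summand of $Z$.
\end{proof}

Given $\N$, choose $\nu<\delta$ as in Claim \ref{clm:summand} with $\nu\geq|\N|$. Up to isomorphism of the target, there are fewer than $\delta$ cocycles on $P_\N$ with values in members of $\mathcal{Y}(P)$ of size $\leq2^\nu$. By Claim \ref{clm:persist}, there is $\N^+\supseteq\N$ such that those among them which extend to cocycles on $P_{\N^+}$ are coboundaries. It follows that every cocycle $P^n_{\N^+}\to Z$ with $Z\in\mathcal{Z}$ restricts to a coboundary on $P_\N$: compose it with a projection onto a summand of size $\leq2^\nu$ that contains the image of $P^n_\N$.

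Finally, take any $\N_0$, and put $\N_{k+1}=\N_k^+$ and $\N=\bigcup_k\N_k\in C$. For $Z\in\mathcal{Z}$, the complex $\Hom_R(P_\N,Z)$ is the inverse limit of the complexes $\Hom_R(P_{\N_k},Z)$. The bonding maps are surjective by Fact \ref{fact:cox}(1), and they are zero on cohomology. By the Milnor sequence, the limit is exact. Thus $P_\N\in\K(\mathcal{Z})=\K(\X)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:forcing}

We add a sequence $G_0,G_1,\dots$ of mutually generic filters and pass to the submodel that knows this sequence only modulo finite changes. Every tail of the sequence supplies ultrafilters. The submodel does not contain them, but it contains their sequence of limits modulo finite.

The construction is in the tradition of Kunen's method of destroying and resurrecting large cardinals \cite{Kun}. Related uses of coherence modulo finite occur in the indecomposable ultrafilters of Ben-David--Magidor \cite{BM} and the indexed squares of Cummings--Foreman--Magidor \cite{CFM}. See \cite{Cum} for standard facts about forcing.

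\subsection{The ground model}

Let $\Omega$ be the least inaccessible limit of supercompact cardinals. It is not Mahlo. By cutting off the universe if necessary, assume that there is no inaccessible above $\Omega$. Add $\beth_\omega$ Cohen reals, so that \eqref{eq:A} holds.

Let $S$ be the set of supercompact cardinals below $\Omega$ that are not limits of supercompacts. Iterate, with Easton support, Laver's preparation \cite{Lav} for each $\delta\in S$, starting each preparation above $2^{\aleph_0}$ and above the size of the preceding iteration. The part before the preparation for $\delta$ has size $<\delta$, and the part after it is $\delta$-directed closed. So in the extension, each $\delta\in S$ is supercompact and remains so after any $\delta$-directed closed forcing. The cardinal $\Omega$ remains inaccessible.

A forcing that adds no subsets of $2^{\aleph_0}$ preserves \eqref{eq:A}. Indeed, a cocycle in the Roos complex of $\mathbf{A}[B]$ involves only a subgroup of $B$ of size $\leq2^{\aleph_0}$, and the subgroup and the cocycle are coded by a subset of $2^{\aleph_0}$. So \eqref{eq:A} holds in the prepared model, which we now call $V$.

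\subsection{The forcing}

Let $E\subseteq\Omega$ be the set of Mahlo cardinals. A set of ordinals is \textbf{Easton} if its intersection with each inaccessible $\rho$ is bounded in $\rho$. Let $\bS$ consist of the functions $s$ whose domain is an Easton subset of $E$ and such that each $s(\gamma)$ is a sequence of length $<\gamma$ of elements of $V_\gamma$. Order $\bS$ by coordinatewise extension. Let $\bP=\bS^\omega$, with full support.

For $a\subseteq\omega$, write $\bP_a=\bS^a$. Superscripts such as $<\gamma$ and $\geq\gamma$ restrict the coordinates in $E$, and we use the same notation for generic filters. Each $\bP_a$ is an Easton product. For $\gamma\in E$, the poset $\bP_a^{<\gamma}\subseteq V_\gamma$ is $\gamma$-c.c., and $\bP_a^{\geq\gamma}$ is $\gamma$-directed closed. These forcings preserve inaccessible and Mahlo cardinals, and they add no $2^{\aleph_0}$-sequences of ordinals.

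Let $G=\langle G_n:n<\omega\rangle$ be $\bP$-generic, and put $W_n=V[G_{\omega\setminus n}]$. Write $q\leq^*p$ if $q(n)\leq p(n)$ for all but finitely many $n$. The identity is a projection from $\bP$ to the preorder $\mathbb{Q}=(\bP,\leq^*)$, because if $q\leq^*p$, then a finite modification of $q$ extends $p$. Hence
\[
H=\{p\in\bP: q\leq^*p\text{ for some }q\in G\}
\]
is $\mathbb{Q}$-generic. Since $H$ can be computed from any tail of $G$, we have $V[H]\subseteq W_n$ for all $n$.

\begin{lemma}\label{lem:nowc}
There is no weakly compact cardinal in $V[H]$.
\end{lemma}

\begin{proof}
Such a cardinal would be Mahlo in $V$, so it suffices to find a $\gamma$-Aronszajn tree for each $\gamma\in E$. Let $g_n\in2^\gamma$ record which entries of the sequence added by $G_n$ at $\gamma$ are nonempty. By mutual genericity, $g_n\notin W_{n+1}$.

In $V[H]$, choose for each $\beta<\gamma$ a condition $p_\beta\in H$ such that every $p_\beta(n)(\gamma)$ has length at least $\beta$. Let $e_\beta(n)\in2^\beta$ record which of its first $\beta$ entries are nonempty. Then $e_\beta(n)=g_n\restriction\beta$ for almost all $n$. The sequences $\langle e_\beta(n)\restriction\alpha:n<\omega\rangle$, for $\alpha\leq\beta<\gamma$, form a tree of height $\gamma$ with levels of size $<\gamma$.

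A cofinal branch would give $\langle h_n:n<\omega\rangle\in V[H]$ such that, for each $\alpha<\gamma$, we have $h_n\restriction\alpha=g_n\restriction\alpha$ for almost all $n$. Since $\gamma$ is regular in $V[G]$, a single $n$ works for unboundedly many $\alpha$. Then $g_n=h_n\in V[H]\subseteq W_{n+1}$, a contradiction.
\end{proof}

The next lemma is a termspace forcing argument.

\begin{lemma}\label{lem:term}
Let $\delta\in E$, let $a\subseteq\omega$, and let $K$ be $\bP_a^{\geq\delta}$-generic. In $V[K]$ there is a projection from $(\bS^{\geq\delta})^V$ to $(\bS^{\geq\delta})^{V[K]}$.
\end{lemma}

\begin{proof}
Obtain $\pi(s)$ from $s$ by replacing each entry of each $s(\gamma)$ by its interpretation under $K$, or by $\emptyset$ if the entry is not a name. This map preserves the order and all lengths. It suffices to show that its range is dense. Indeed, if $\pi(\sigma)\leq t\leq\pi(s)$, then overwriting the initial segments of $\sigma$ with $s$ gives $s'\leq s$ with $\pi(s')=\pi(\sigma)$.

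Work in $V$. We use the following standard form of Easton's lemma. Let $\gamma\in E\setminus\delta$. By extending a condition only at coordinates $\geq\gamma$, one can force a given name for an ordinal into a ground model set of size $<\gamma$. In the same way, one can force a given name for a set of rank $<\gamma$ to equal a name in $V_\gamma$.

Fix a name $\dot t$ for a condition in $(\bS^{\geq\delta})^{V[K]}$. We prove by induction on $\xi\leq\Omega$ that whenever $\delta\leq\rho\leq\xi$ and $p\in\bP_a^{\geq\delta}$, there are $q\leq p$, agreeing with $p$ below $\rho$, and $\sigma\in\bS$, with domain contained in $[\rho,\xi)$, such that
\[
q\Vdash\pi(\sigma)\leq\dot t\restriction[\rho,\xi).
\]
We may assume that $E\cap[\rho,\xi)$ is nonempty and cofinal in $\xi$. This leaves three cases.

If $\xi=\gamma+1$ with $\gamma\in E$, apply the induction hypothesis to $[\rho,\gamma)$. Then use Easton's lemma at $\gamma$ to bound the length of $\dot t(\gamma)$ and to find names in $V_\gamma$ for its entries, padding the sequence up to that bound.

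If $\xi$ is inaccessible, use Easton's lemma at $\min(E\setminus\rho)$ to bound $\operatorname{dom}(\dot t)\cap\xi$ below $\xi$. Then apply the induction hypothesis.

If $\xi$ is singular, choose a continuous increasing cofinal sequence $\langle\xi_i:i<\operatorname{cf}\xi\rangle$ with $\xi_0>\max(\rho,\operatorname{cf}\xi)$. Treat $[\rho,\xi_0)$ first, and then the intervals $[\xi_i,\xi_{i+1})$ in turn. The latter steps change only coordinates $\geq\xi_0$, so lower bounds exist at limit stages and at the end. The union of the resulting conditions $\sigma$ has Easton domain, because $\operatorname{cf}\xi<\xi_0$.

The case $\rho=\delta$, $\xi=\Omega$ and the genericity of $K$ show that $\pi$ has dense range.
\end{proof}

\begin{lemma}\label{lem:uf}
Let $\delta\in S$, $\lambda\geq\delta$, $I_0=\wp_\delta(\lambda)^V$ and $n<\omega$. In $W_n$ there is an ultrafilter $U_n$ on the Boolean algebra $\wp(I_0)\cap W_{n+1}$ such that:
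\begin{enumerate}
\item $\{x\in I_0:\alpha\in x\}\in U_n$ for all $\alpha<\lambda$;
\item every function in $W_{n+1}$ from $I_0$ to an ordinal below $\delta$ is constant on a set in $U_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=\omega\setminus(n+1)$, $M=V[G_a^{\geq\delta}]$ and $\bL=\bP_a^{<\delta}$, so that $W_{n+1}=M[G_a^{<\delta}]$. The model $M$ computes $\bL$ and $\wp_\delta(\lambda)$ as $V$ does, and $\delta$ is supercompact in $M$. Take a cardinal $\theta$ of $M$ above $|V_{\Omega+\lambda+\omega}|^M$, and a $\theta$-supercompactness embedding $j:M\to N$ with critical point $\delta$. There are no Mahlo cardinals in $[\Omega,\theta]$, so
\[
j(\bL)\cong\bL\times\bT\times\bT',
\]
where $\bT=(\bP_a^{\geq\delta})^M$, and $\bT'$ is $\theta^+$-closed in $N$ and hence in $M$. Moreover, $j(l)=(l,1,1)$ for all $l\in\bL$.

We obtain a generic filter for $\bT$ from the unused coordinate $G_n$. Consider the conditions in $\bT$ whose components $t(m)$, for $m\in a$, all have the same domain and the same length at each $\gamma$. They form a dense set. This set is isomorphic to $(\bS^{\geq\delta})^M$, since $|(V_\gamma)^a|=|V_\gamma|$ in $M$ for $\gamma\in E$. The filter $G_n^{\geq\delta}$ is generic over $W_{n+1}$. So by Lemma \ref{lem:term}, $W_n$ contains a filter $T\subseteq\bT$ that is generic over $W_{n+1}$.

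In $M$ there are at most $\theta$ nice $\bL$-names $\tau$ for subsets of $I_0$, and $|\bL\times\bT|\leq\theta$. By closure, there is $t'\in\bT'$ such that, for every such $\tau$, densely many $r\in\bL\times\bT$ have the property that $(r,t')$ decides the statement $j[\lambda]\in j(\tau)$ over $N$.

Force temporarily over $W_n$ to obtain a generic $T'\subseteq\bT'$ containing $t'$. Then $j$ lifts to
\[
j^+:W_{n+1}\to N[G_a^{<\delta}\times T\times T'].
\]
The ultrafilter $U_n=\{B\in\wp(I_0)\cap W_{n+1}:j[\lambda]\in j^+(B)\}$ satisfies (1) and (2). By the choice of $t'$, it can be computed from $j$, $t'$ and $G_a^{<\delta}\times T$. So it belongs to $W_n$.
\end{proof}

\begin{lemma}\label{lem:ac}
Every $\delta\in S$ is asymptotically compact in $V[H]$.
\end{lemma}

\begin{proof}
In $V[H]$, let $Y$ be an $R$-module whose underlying set is an ordinal $\gamma<\delta$, and let $I=\{i_\alpha:\alpha<\lambda\}$ be $\delta$-directed, where $\lambda\geq\delta$ and repetitions are allowed. Let $I_0=\wp_\delta(\lambda)^V$. Lemma \ref{lem:uf} holds for every generic filter, so we can fix in $V$ a sequence of $\bP_{\omega\setminus n}$-names $\dot U_n$ for ultrafilters as in that lemma.

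For $u:I_0\to\gamma$ in $V[H]$, let $\ell_n(u)$ be the value that $u$ takes on a set in $U_n$. Each $\ell_n$ is $R$-linear. The sequence $\ell(u)=\langle\ell_n(u):n<\omega\rangle$ lies in $V$, because $\bP$ adds no $\omega$-sequences. We claim that the map
\begin{equation}\label{eq:limit}
u\longmapsto\ell(u)+Y^{(\omega)}\in Y^*
\end{equation}
belongs to $V[H]$.

For a $\mathbb{Q}$-name $\tau$, a condition $p\in\bP$ and $y\in\gamma^\omega$, let $\Phi(\tau,p,y)$ be the following statement in $V$:
\begin{quote}
For every $n$, the condition $p\restriction(\omega\setminus n)$ forces in $\bP_{\omega\setminus n}$ that $\tau^{\dot H}$ has the constant value $y(n)$ on a set in $\dot U_n$.
\end{quote}
Suppose $u=\tau^H$. Every countable subset of $G$ has a lower bound in $G$, so some $p\in G\subseteq H$ satisfies $\Phi(\tau,p,\ell(u))$. Conversely, suppose $p\in H$ and $\Phi(\tau,p,y)$ holds. For all large $n$ we have $p\restriction(\omega\setminus n)\in G_{\omega\setminus n}$, and therefore $y(n)=\ell_n(u)$. So \eqref{eq:limit} is definable from $H$ and the restriction of $\Phi$ to a sufficiently large set of names. This proves the claim.

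In $V[H]$, choose for each $x\in I_0$ an upper bound $b(x)\in I$ of $\{i_\alpha:\alpha\in x\}$. For $v\in Y^I$, put $L(v)=\ell(v\circ b)+Y^{(\omega)}$. This map is $R$-linear and lies in $V[H]$. If $v$ has the constant value $y$ above $i_\alpha$, then $v(b(x))=y$ whenever $\alpha\in x$, so $L(v)=\eta(y)$.
\end{proof}

The cardinal $\Omega$ is inaccessible in $V[H]$, so $W=(V_\Omega)^{V[H]}$ is a model of ZFC. It satisfies \eqref{eq:A}, since $\bP$ adds no subsets of $2^{\aleph_0}$. By Lemmas \ref{lem:nowc} and \ref{lem:ac}, it has no weakly compact cardinal and a proper class of asymptotically compact cardinals. Applying Theorem \ref{thm:asymp} in $W$ completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:precover} (precovers from capturing cardinals)}\label{sec:precover}

We construct precovers directly, by a transfinite inverse tower like that of Dror--Dwyer \cite{DD}. Such a dual small object argument is not available in ZFC, by Eklof--Shelah \cite{ES}. We split the tower with an elementary embedding, in the spirit of the product reflection arguments of Bagaria--Wilson \cite{BW}. Different lifting problems may be solved by different embeddings, and this is why capturing is enough.

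For a class $\mathcal{E}$ of chain maps, let $\operatorname{Proj}(\mathcal{E})$ be the class of complexes $P$ such that, for each $e:E\to B$ in $\mathcal{E}$, every chain map $P\to B$ lifts through $e$.

\begin{lemma}\label{lem:tower}
Let $\kappa$ be capturing, let $R,p\in V_\kappa$, and let $\mathcal{E}$ be $\Sigma_1$-definable from $p$. Then every complex $D_0\in V_\kappa$ has a $\operatorname{Proj}(\mathcal{E})$-precover.
\end{lemma}

\begin{proof}
A \emph{problem} on a complex $D$ is a pair $(e,f)$, where $e:E\to B$ is in $\mathcal{E}$ and $f:D\to B$ is a chain map. A chain map $q:D'\to D$ \emph{solves} it if $fq$ lifts through $e$. Put $\|D\|=|\operatorname{trcl}\{D,R,p\}|+\aleph_0$, and call the problem \emph{small} if it lies in $H_{\|D\|^+}$.

A map that solves all small problems solves all problems. To see this, given $(e,f)$, take an elementary submodel of a large $H_\theta$ that has size $\|D\|$ and includes $\operatorname{trcl}\{D,R,p\}\cup\{e,f\}$. Its transitive collapse yields $\bar e:\bar E\to\bar B$ and $\bar f:D\to\bar B$, and $\bar e\in\mathcal{E}$ by upward absoluteness. The inverse of the collapse restricts to chain maps $\bar E\to E$ and $\bar B\to B$. These turn a lift of $\bar fq$ through $\bar e$ into a lift of $fq$ through $e$.

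Let $D^+$ be the complex of tuples $(x,(y_{e,f}))$, where $x\in D$, the pair $(e,f)$ ranges over the small problems on $D$, and $e(y_{e,f})=f(x)$. The projection $D^+\to D$ solves all problems on $D$. Every chain map from a member of $\operatorname{Proj}(\mathcal{E})$ to $D$ lifts to $D^+$.

Put $D_{\alpha+1}=D_\alpha^+$. At a limit $\beta\leq\kappa$, let $D_\beta$ be the inverse limit, realized as the complex of compatible sequences $\langle x_\alpha:\alpha<\beta\rangle$. By recursion, every chain map from a member of $\operatorname{Proj}(\mathcal{E})$ to $D_0$ lifts to $D_\kappa$. It remains to show that $D_\kappa\in\operatorname{Proj}(\mathcal{E})$, that is, that the identity solves every small problem $(e,f)$ on $D_\kappa$.

Since $\kappa$ is inaccessible, $D_\alpha\in V_\kappa$ for $\alpha<\kappa$, and $\|D_\kappa\|\leq2^\kappa$. So $e$, $f$ and a witness to the $\Sigma_1$ statement $e\in\mathcal{E}$ lie in a transitive set of size $\leq2^\kappa$. This set is coded by a subset of $V_{\kappa+1}$, so it belongs to $N$ for some normal ultrapower $j:V\to N$ with critical point $\kappa$.

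The image of our tower under $j$ is the tower $\langle D^N_\alpha:\alpha\leq j(\kappa)\rangle$ constructed in $N$. It agrees with ours below $\kappa$, and also at $\kappa$, because $N$ is closed under $\kappa$-sequences. In $N$, the pair $(e,f)$ is a problem on $D_\kappa$, so the projection $q:D^N_{\kappa+1}\to D_\kappa$ solves it. Since $j$ fixes $R$ pointwise, the composite
\[
s:D_\kappa\xrightarrow{\ j\ }D^N_{j(\kappa)}\longrightarrow D^N_{\kappa+1}
\]
is an $R$-linear chain map in $V$. For $x\in D_\kappa$ and $\alpha<\kappa$, the $\alpha$-th coordinate of $qs(x)$ is $j(x)_\alpha=j(x_\alpha)=x_\alpha$. So $qs$ is the identity, and $f=fqs$ lifts through $e$.
\end{proof}

Now let $\X$ be $\Sigma_1$-definable. Write $\Delta_n(Y)$ for the complex $Y\xrightarrow{\mathrm{id}}Y$ in degrees $n-1$ and $n$. Chain maps $P\to\Delta_n(Y)$ correspond to homomorphisms $P^n\to Y$. Fix an injective cogenerator $Q$, and let $\mathcal{E}$ consist of the following maps, for all $n$:
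\begin{itemize}
\item the maps $\Delta_n(Y')\to\Delta_n(Y)$ induced by epimorphisms $Y'\to Y$;
\item the projections of $\Delta_{n+1}(Z)$ onto $Z$ placed in degree $n$, for $Z\in\X\cup\{Q\}$.
\end{itemize}
This class is $\Sigma_1$-definable with parameters. Lifting through the first family says that all $P^n$ are projective. Lifting through the second says that $\X\cup\{Q\}\subseteq P^\perp$, and $Q\in P^\perp$ means that $P$ is exact. So $\operatorname{Proj}(\mathcal{E})=\K(\X)$.

Given a proper class of capturing cardinals, $\K(\X)$ is therefore precovering by Lemma \ref{lem:tower}, and Lemma \ref{lem:modules} applies. The last sentence of Theorem \ref{thm:precover} is Lemma \ref{lem:strong}. \qed

\section{Open questions}\label{sec:questions}

The model of Section \ref{sec:forcing} has many Mahlo cardinals, and we have not determined the exact consistency strength of any of the statements considered here.

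\begin{question}
Can $\GP$ be deconstructible over every ring when there are no inaccessible cardinals?
\end{question}

\begin{question}
Can ``capturing'' be weakened to ``measurable'' in Theorem \ref{thm:precover}, at least for $\GP$?
\end{question}

\appendix
\section{Capturing cardinals}

The following is a standard argument going back to Solovay; compare \cite{Wit,HH}.

\begin{lemma}\label{lem:strong}
If $\kappa$ is $(\kappa+2)$-strong, then $V_\kappa$ has a proper class of capturing cardinals.
\end{lemma}

\begin{proof}
Let $j:V\to N$ have critical point $\kappa$, with $V_{\kappa+2}\subseteq N$. A set $A\subseteq V_{\kappa+1}$ belongs to the ultrapower by a normal measure $U'$ on $\kappa$ exactly when
\[
A=\big\{x\subseteq V_\kappa:\{\alpha<\kappa:x\cap V_\alpha\in f(\alpha)\}\in U'\big\}
\]
for some $f:\kappa\to V_\kappa$. Hence $V$ and $N$ agree on whether $A$ belongs to some normal ultrapower.

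Let $N_U$ be the ultrapower by the normal measure $U$ derived from $j$, and let $k:N_U\to N$ be the factor map. It fixes $\kappa$ and every element of $V_{\kappa+1}$. So $k(A)=A$ for each $A\subseteq V_{\kappa+1}$ in $N_U$. In $V$, such an $A$ belongs to a normal ultrapower, namely $N_U$. The same statement about $A$ therefore holds in $N$, and by elementarity of $k$ it holds in $N_U$. Thus $\kappa$ is capturing in $N_U$, and $U$-almost every $\alpha<\kappa$ is capturing. By the displayed characterization, this property of $\alpha$ is absolute to $V_\kappa$.
\end{proof}

\end{document}
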